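\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem*{co1}{Corollary 1}
\newtheorem*{co2}{Corollary 2}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemmaA}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Robust tangencies of optimal multiplicity]{Robust tangencies of optimal multiplicity for quadratic automorphisms of $\C^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

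\begin{abstract}
We construct a polynomial automorphism of $\C^3$ of degree 2 all of whose small perturbations have a cubic tangency between the stable and unstable laminations of a hyperbolic set. This is optimal: a generic automorphism of $\C^3$ has no tangency of higher multiplicity. In dimension $n\ge4$ there is no such bound, and tangencies of any prescribed multiplicity are robust near some automorphism of degree 2.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Newhouse \cite{N} discovered that the stable and unstable laminations of a horseshoe can be tangent for every map in an open set of surface diffeomorphisms. Buzzard \cite{Bu} obtained such robust tangencies for polynomial automorphisms of $\C^2$ of large degree. Biebler \cite{Bi} then brought the blenders of Bonatti and D\'iaz \cite{BD} to the complex setting, and found an automorphism of $\C^3$ of degree 2 with a robust tangency. More recently, Avila, Lyubich and Zhang announced that, for dissipative maps in complex dimension 2, every non-persistent quadratic homoclinic tangency gives rise to robust ones. Dujardin \cite{Du} describes this result and derives from it the abundance of robust tangencies among complex H\'enon maps. Stable intersections of planar Cantor sets are studied in \cite{AM,Bi2}.

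\medskip

These results produce tangencies, but do not force them to be degenerate. For real maps, Gonchenko, Turaev and Shilnikov \cite{GTS} proved that tangencies of all orders occur on a \emph{dense} subset of the Newhouse domain. Mints and Turaev \cite{MT} extended this to every dimension, and asked whether tangencies of high order can be \emph{robust} \cite[Question 2]{MT}. A different degeneracy, namely a large intersection of the two tangent spaces, was made robust for real diffeomorphisms by Barrientos and Raibekas \cite{BR} and by Asaoka \cite{As}.

\subsection{Results and outline}

We determine how high the multiplicity of a robust tangency can be in $\Aut(\C^n)$, for every $n\ge3$, and we show that degree 2 is always enough.

The group $\Aut(\C^n)$ of holomorphic automorphisms carries the compact-open topology, for which it is a Baire space. Hyperbolic sets are compact and of constant index. If $a,b$ belong to a hyperbolic set and $x\in W^u(a)\cap W^s(b)$, the \emph{type} of the intersection is the local ring of $W^u(a)\cap W^s(b)$ at $x$. Its dimension over $\C$, possibly infinite, is the \emph{multiplicity}. So a quadratic tangency has multiplicity 2 and a cubic one has multiplicity 3.

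\begin{mainTheorem}\leavevmode
\begin{enumerate}
\item There is a polynomial automorphism $f$ of $\C^3$ of degree 2 with a transitive hyperbolic set $\Lambda_f$ such that, for all $g\in\Aut(\C^3)$ near $f$, the stable and unstable laminations of the continuation $\Lambda_g$ have a tangency of multiplicity 3.
\item For $g$ in a residual subset of $\Aut(\C^3)$, no hyperbolic set of $g$ has a tangency of multiplicity larger than 3.
\item If $n\ge4$, statement (1) holds in $\C^n$ with any prescribed finite multiplicity. More precisely, let $1\le c\le (n-2)/2$ and let $P:(\C^c,0)\to(\C^c,0)$ be a holomorphic germ with an isolated zero. Then $f$ can be chosen of degree 2 so that, for all $g$ near $f$, the laminations of $\Lambda_g$ have an intersection of type $\C\{u_1,\dots,u_c\}/(P)$.
\end{enumerate}
\end{mainTheorem}

Item (1) strengthens the main theorem of \cite{Bi} in the same dimension and the same degree. Item (2) says that its multiplicity cannot be improved.

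\begin{co1}
Let $n\ge3$ and $m\ge2$. Some nonempty open subset of $\Aut(\C^n)$ consists of maps having a hyperbolic set with a tangency of multiplicity at least $m$ if and only if $m\le3$ or $n\ge4$. In this case the open set can be chosen to contain a map of degree 2.
\end{co1}

\begin{co2}
For these values of $(n,m)$ and every $d\ge2$, such tangencies occur on a nonempty open set of polynomial automorphisms of $\C^n$ of degree at most $d$.
\end{co2}

Here are the ideas of the proof. In dimension 3 we work, up to an affine change of coordinates, inside the family used in \cite{Bi}:
\begin{equation}\label{family}
f(z_1,z_2,z_3)=\big(z_1(\lambda+z_1+\sigma z_2)+\beta z_3,\ z_1+\mu z_2,\ \beta z_1\big).
\end{equation}
This is an automorphism when $\beta\mu\ne0$. A cubic tangency imposes two complex conditions on a pair of leaves. One is absorbed by a blender: for $|\mu|$ close to 1, the heights of the unstable leaves fill an open set. The other becomes an intersection problem between two planar sets, the slopes of the unstable leaves and the positions of the stable ones. We solve it with a recurrent family of configurations, in the spirit of Moreira and Yoccoz \cite{MY}. The two sets are thick because $\lambda$ is close to a root of unity. This use of parabolic implosion goes back to Shishikura \cite{Sh}; see also McMullen \cite{Mc}. The first configuration is obtained by passing twice near a quadratic tangency, an idea from \cite{GTS}.

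\medskip

In dimension $n\ge4$ we use an anti-integrable limit \cite{AA} in which iterates of one quadratic map approximate prescribed polynomial maps in the central directions. This gives a blender acting on jets of unstable leaves, akin to the parablenders of \cite{Be,BCP}. The upper bound (2) is a volume estimate in parameter space. It requires unfolding a tangency by entire perturbations, and for this we use a uniqueness property of series of rational functions which goes back to Beurling \cite{Beu}; see also \cite{Si}.

\medskip

Section 2 fixes $\lambda$ and $\mu$. Section 3 gives the recurrence and Section 4 the initial configuration. Section 5 treats $n\ge4$ and Section 6 proves the upper bound. The main results are assembled in Section 7. The uniqueness property is proved in Appendix A.

\section{Preliminaries}

We write $\D(r)=\{z\in\C:|z|<r\}$.

\subsection{Branches and graph transforms}\label{branches}

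A \emph{box} is a product $D^u\times D^s$ of polydisks, placed in $\C^n$ by a holomorphic chart. The following is a form of the crossed mappings of \cite{HO}.

\begin{df}
A \emph{branch} of a holomorphic map $g$ consists of an integer $j\ge1$ and a holomorphic map $(X,Y)$, from a neighborhood of the closed box into a compact subset of the box, such that $g^j(X(x',y),y)=(x',Y(x',y))$.
\end{df}

The map $(X,Y)$ uniformly contracts the Kobayashi metric of the box, which is the maximum of those of the factors. This has the following standard consequences.

A branch sends the graph of a holomorphic map $u:D^u\to D^s$ to a graph $Tu$, and pulls back the graph of $k:D^s\to D^u$ to a graph $Sk$. The transforms $T$ and $S$ are holomorphic contractions, and $Tu$, $Sk$ extend to fixed larger polydisks. By the implicit function theorem, branches persist when $g$ is perturbed, even if $g$ is not invertible. The transforms then change uniformly little, in any of the norms used below.

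If $g$ is an automorphism, the orbits which follow a given finite set of branches for all times form a transitive hyperbolic set $\Lambda_g$. Invariant cones are given by comparing the Kobayashi norms of the two factors. The limits of $T_{i_1}\cdots T_{i_m}u$ and $S_{j_1}\cdots S_{j_m}k$ as $m\to\infty$ are pieces of unstable and stable manifolds of points of $\Lambda_g$. We call them \emph{leaves}.

\medskip

We will often solve holomorphic equations depending on a parameter in a Banach ball. A family of solutions is \emph{nondegenerate} if the equations are bounded on a uniform neighborhood of it and their differential in the unknowns is uniformly invertible along it. Any uniformly close system then has a nondegenerate family of solutions, $C^1$-close to the first on smaller balls.

\subsection{Choice of the multiplier $\lambda$}

Let $p(z)=p_\lambda(z)=\lambda z+z^2$. For $|\lambda|>1$, let $\varphi$ be the entire function with $\varphi(\lambda\zeta)=p(\varphi(\zeta))$, $\varphi(0)=0$ and $\varphi'(0)=1$. Put $q=200$ and $\omega=e^{2\pi i/q}$. For $\lambda$ near $\omega$, write $\lambda=\omega e^{\alpha/q}$ with $\alpha$ small, and $L=1/|\alpha|$. We use two classical results.

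\smallskip

\emph{Pommerenke--Levin--Yoccoz inequality} \cite{Hu}. If the Julia set of $p$ is connected and $0$ is repelling with combinatorial rotation number $1/q$, then $\re\alpha\ge|\alpha|^2/(2\log2)$.

\smallskip

\emph{Lavaurs' theorem} (\cite{Do}, \cite[Sections 4 and 7]{Sh}). Let $G_k\to G$ be holomorphic maps fixing $0$, where $G'(0)$ is a primitive $q$-th root of unity and $G$ has exactly $q$ attracting petals. Suppose that $G_k'(0)^q=e^{\pm\alpha_k}$ with $\alpha_k\to0$, and let $m_k>0$ be integers with $m_k-2\pi i/\alpha_k$ bounded. Let $z_k\to z$, where the $G$-orbit of $z$ tends to $0$ without landing on it. Then for every large integer $C$, the points $G_k^{m_k-C}(z_k)$ are defined for large $k$ and stay in a compact subset of the repelling petals.

\smallskip

Since $p_\omega$ has one critical point, it has exactly $q$ petals. So the theorem applies to $p_\omega$ and to its local inverse.

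\begin{prop}\label{lambda}
There are $r_0>0$ and a sequence of parameters $\lambda\to\omega$ along which:
\begin{enumerate}
\item the critical point of $p$ is eventually mapped to $0$, we have $|\lambda|-1\asymp L^{-2}$, and the lattice $\Z\log\lambda+2\pi i\Z$ is $O(1/L)$-dense in $\C$;
\item $\varphi$ is univalent on $\D(2r)$, where $r\asymp L^{-0.01}$;
\item $\varphi$ has an inverse branch $B=B(0)e^{\alpha\chi}$ on $\D(r_0)$, where $\chi$ converges to a univalent map, $B(0)$ is bounded and $\varphi(B(0)/\lambda)=-\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\varrho$ be the multiplier of the cycle of period $q$ which bifurcates from $0$. By the holomorphic index formula, $1/(1-e^\alpha)+q/(1-\varrho)$ is bounded, so $\varrho=1-q\alpha+O(\alpha^2)$. Hence $\re\alpha=O(|\alpha|^2)$ on the curve $|\varrho|=1$. This curve bounds the satellite component of rotation number $1/q$, so the inequality above gives $\re\alpha\asymp|\alpha|^2$ on it. The curve lies in the bifurcation locus. By Montel's theorem, its points are limits of parameters whose critical orbit lands on $0$. We choose such parameters with $\alpha\to0$, $\im\alpha>0$ and $\re\alpha\asymp|\alpha|^2$.

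Pick $m\equiv-1 \pmod q$ such that $\tau=(m-2\pi i/\alpha)/q$ is bounded. Then $\lambda^q=e^\alpha$ and $\lambda^m=e^{\alpha\tau}$. Also $\im\tau=-2\pi\re\alpha/(q|\alpha|^2)$, so after extraction $\tau\to\tau_0$ with $\im\tau_0<0$. The lattice contains $\alpha(\Z+\tau\Z)$, which proves (1).

\smallskip

(2) After a polynomial change of coordinates with uniformly bounded coefficients, $p$ reads $\lambda z(1+O(z^q))$. So its local inverse contracts a disk of radius $\asymp(|\lambda|-1)^{1/q}\asymp L^{-0.01}$ into itself. The linearizing coordinate is univalent on this disk, and Koebe's theorem gives (2).

\smallskip

(3) Fix a small $\delta>0$, and let $\zeta^\sharp$ be a point of least modulus with $|\varphi(\zeta^\sharp)|=\delta$. By the Schwarz lemma, $|\zeta^\sharp|\le\delta$. The functions $\psi(\xi)=\varphi(\zeta^\sharp e^{\alpha\xi})$ are bounded by $\delta$ on $\{\re(\alpha\xi)<0\}$, and
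\[\psi(\xi+1)=p^q(\psi(\xi)),\qquad \psi(\xi+\tau)=p^m(\psi(\xi)).\]
After extraction, they converge on the upper half-plane to a map $\psi_0$. By the first relation, $\psi_0$ takes values in the filled Julia set of $p_\omega$.

We claim that $\psi_0$ is not constant. The orbit of $\psi(0)$ under the local inverse of $p$ stays in $\overline{\D(\delta)}$. So a limit of $\psi(0)$ is a point of modulus $\delta$ whose orbit under the local inverse of $p_\omega$ stays in $\overline{\D(\delta)}$, and therefore tends to $0$. By Lavaurs' theorem for the inverse, the points $\psi(-\tau)=\varphi(\lambda^{-m}\zeta^\sharp)$ stay away from $0$. So $\psi_0(-\tau_0)\neq0$. A constant value of $\psi_0$ would be a fixed point of $p_\omega^q$ in $\overline{\D(\delta)}$, hence $0$. This proves the claim.

Suppose that $\psi\to\psi_0$ on a half-plane $\{\im\xi>y\}$ with $y\le0$, and that $\psi_0$ omits the Julia set of $p_\omega$ there. Then $\psi_0$ takes values in the parabolic basin. By Lavaurs' theorem and the second relation, the maps $\psi$ are locally bounded on $\{\im\xi>y+\im\tau_0\}$, so they converge there. This cannot go on forever, since $\psi_0$ would be entire, bounded and nonconstant. So $\psi_0$ eventually meets the Julia set.

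The preimages of $0$ are dense in this perfect set, which contains no critical point. So there are $\xi_0$ and $l\ge1$ such that $p_\omega^l\circ\psi_0$ has a simple zero at $\xi_0$ and $p_\omega^{l-1}(\psi_0(\xi_0))=-\omega$. Let $\tilde\chi$ be the inverse of $p^l\circ\psi$ near $\xi_0$. It is defined and converges on a fixed disk $\D(r_0)$, and $B=\lambda^l\zeta^\sharp e^{\alpha\tilde\chi}$ has the required properties.
\end{proof}

\subsection{Choice of the parameter $\mu$}

Let $f_0$ be the map \eqref{family} with $\sigma=\beta=0$. For $|\mu|<|\lambda|$, put
\[\vartheta(\zeta)=\sum_{j\ge1}\mu^{j-1}\varphi(\lambda^{-j}\zeta),\qquad h=B\circ\varphi,\qquad \Theta=\vartheta\circ h-\vartheta .\]
The map $(\zeta,w,y)\mapsto(\varphi(\zeta),\vartheta(\zeta)+w,y)$ semiconjugates $(\zeta,w,y)\mapsto(\lambda\zeta,\mu w,0)$ to $f_0$. We use it as a chart for $|\zeta|<r$. Write $H=h/h(0)$ and $\xi_j=\lambda^{-j}h(0)$. Since $\varphi\circ h=\varphi$, we have in this chart
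\begin{equation}\label{model}
f_0^j\big(\xi_jH(\zeta),w,y\big)=\big(\zeta,\ \mu^jw+\Theta(\zeta),\ 0\big).
\end{equation}

\begin{prop}\label{mu}
Let $R=L^{0.01}$. For $L$ large there are a finite set $J$ of positive integers and a nonempty open set of parameters $0<|\mu|<1$ for which, after a linear rescaling of $\zeta$ and of $w$:
\begin{enumerate}
\item near $\overline{\D(R)}$ the chart is defined, $\Theta'=1+o(1)$ and $H'=\iota(1+o(1))$, where $\iota$ is a constant with $|\iota|\asymp L^{-1.05}$; moreover $A=\Theta(0)$ tends to infinity;
\item whenever $\frac12\le|\xi|\le2$ and $|\theta|=1$, there are $i,j\in J$ with
\[|\xi_j-\xi|=O(L^{-1}),\qquad |\xi_i-\xi|+|\mu^i-\theta|=O(L^{-0.2}).\]
\end{enumerate}
\end{prop}

\begin{proof}
The conditions are open, so it is enough to find $\mu$ on the unit circle. We choose it at random, and $\E$ denotes the mean.

The maps $b_j=\varphi(\lambda^{-j}B)$ are inverse branches of $p^j$ on $\D(r_0)$, and $\vartheta\circ B=\sum_{j\geq 1}\mu^{j-1}b_j$. Take a small disk in $\D(r_0/2)$, in the basin of infinity of $p_\omega$, on which the Green function varies by a factor less than 2. The same then holds for $p$, so the images of this disk by the $b_j$ are disjoint and uniformly bounded. By Koebe's theorem,
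\[\E|(\vartheta\circ B)'|^2=\sum_j|b_j'|^2=O(1)\quad\text{on }\D(r_0/2).\]
Next, if $\varphi=\sum\varphi_k\zeta^k$, then $\vartheta=\sum\varphi_k\zeta^k/(\lambda^k-\mu)$. Here $\varphi_k=O(r^{1-k})$ and $\E|\lambda^k-\mu|^{-1}=O(\log L)$. With the mean value inequality, we obtain
\[\E\sup_{\D(r/2)}|\Theta'|=O(\log L).\]
The points $b_j(0)$ are bounded, and they decrease at the rate $|\lambda|^{-1}$ after $O(L^2\log L)$ steps. So $|\Theta(0)|\le L^3$.

At $\mu=0$ we have $\Theta(0)=-\lambda$ and $\Theta'(0)=-2/\lambda$. By subharmonicity in $\mu$, both $\E\log|\Theta(0)|$ and $\E\log|\Theta'(0)|$ are nonnegative. It follows that $|\Theta(0)|\ge L^{-0.01}$ with probability at least $1/301$. Also $\E\big|\log|\Theta'(0)|\big|=O(\log\log L)$. So with probability tending to 1,
\[L^{-0.01}\le|\Theta'(0)|\le\sup_{\D(r/2)}|\Theta'|\le L^{0.01}.\]
The Cauchy estimates then give $\Theta'=\Theta'(0)(1+o(1))$ on $\D(2L^{-0.04})$. On this disk we also have $H'=H'(0)(1+o(1))$, with $|H'(0)|\asymp1/L$. We take $L^{-0.05}$ as the unit for $\zeta$, and choose the unit for $w$ so that $\Theta'(0)=1$. Then $|A|\ge L^{0.03}$, and (1) holds.

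Cover the annulus $\frac12\le|\xi|\le2$ by $O(L^{0.4})$ disks of radius $L^{-0.2}$. Let $J$ be the set of $j$ such that $\xi_j$ lies in one of them. These integers are positive, because $|h(0)|\ge2r$ before rescaling. The first estimate of (2) follows from Proposition \ref{lambda}(1), which also shows that each disk contains $\xi_j$ for $N\gtrsim L^{1.6}$ values of $j$. Summing over these values, $\E|\sum\mu^{kj}|^2=N$ for every $k\ge1$. By the Erd\H os--Tur\'an inequality, the mean discrepancy of the corresponding points $\mu^j$ is $O(N^{-1/2}\log N)$. So they fail to be $L^{-0.2}$-dense in the circle with probability $O(L^{-0.6}\log L)$. Summing over the disks, (2) holds with probability tending to 1.
\end{proof}

From now on we use the rescaled coordinates, and keep the same names for the rescaled functions.

\section{Mechanism for persistent cubic tangencies}

\subsection{Configurations}

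Take $D^u=\D(R)$ and $D^s=\D(R')\times\D(10)$, where $R'$ is large in terms of $\lambda$ and $\mu$. By \eqref{model}, each $j\in J$ defines a branch of $f_0$, hence of every nearby map $g$. Let $T_j$ and $S_j$ be its graph transforms.

We use two small constants $\epsilon_1,\epsilon_2>0$. We write a pair of graphs $u:D^u\to D^s$, $k:D^s\to D^u$ as
\[u=(\Theta+Aa+\iota v,\ \eta),\qquad k=c+\epsilon_2e,\]
where $a,c\in\C$, $v(0)=0$ and $e(0)=0$. Put $x=(v,\eta,e)$, with the norm
\[\|x\|=\max\big(\sup|v'|,\ \sup|\eta|,\ \sup\|De\|\big),\]
and let $\B(t)=\{\|x\|<t\}$. We work on $|a|<3$, $|c|<2$, $x\in\B(5)$.

Fix $i,j\in J$, and write $\xi=\xi_i$, $\theta=\mu^i$. For the map $f_0$, the pair $(T_iu,S_jk)$ has coordinates $\eta^+=0$ and
\begin{equation}\label{transform}
\begin{aligned}
a^+&=\theta\Big(a+\frac{(\Theta+\iota v)(\xi)}{A}\Big),&
v^+&=\frac\theta\iota\big[(\Theta+\iota v)(\xi H)-(\Theta+\iota v)(\xi)\big],\\
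c^+&=\xi_jH(c)+O(\epsilon_2),& e^+&=\xi_jH'(c)\,C_ce+O(\epsilon_2).
\end{aligned}
\end{equation}
Here $C_ce(w,y)=e(\mu^jw+\Theta(c),0)-e(\Theta(c),0)$, so that $\|C_c\|\le|\mu|<1$.

Let $v_{\xi,\theta}$ be the value of $v^+$ at $v=0$. It is holomorphic in $(\xi,\theta)\in\D(2)\times\D(3/2)$. Since $R\to\infty$ and $R\iota\to0$, the Schwarz lemma gives $v'(\xi H)=v'(0)+o(1)$. So by Proposition \ref{mu}, as $L\to\infty$,
\begin{equation}\label{slope}
v_{\xi,\theta}=\theta\xi\,\id+o(1),\qquad v^+=v_{\xi,\theta}+\theta\xi\iota\big(v'(0)\,\id+o(1)\big).
\end{equation}

\begin{df}\label{adm}
Let $\ell_0=L^{-0.9}$. A \emph{configuration} is a set of pairs $(u,k)$ of the form $\{a=\Phi(x),\ c=\chi(x),\ x\in\B(4)\}$, where $\Phi$ and $\chi$ are holomorphic and
\[|\Phi|\le2,\qquad|\chi-c_0-\ell v'(0)|\le10^{-2}|\ell|,\qquad\|\partial_e\chi\|\le\epsilon_1,\]
for some constants with $|c_0-1|\le10^{-2}$ and $|\ell/\ell_0-1|\le10^{-1}$.
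\end{df}

\subsection{Recurrence}

\begin{prop}\label{rec}
Choose $L$ large, then $\epsilon_1$ small, then $\epsilon_2$ small. There is a neighborhood $\mathcal F$ of $f_0$ among holomorphic maps with the following property. For every $g\in\mathcal F$ and every configuration $\mathcal Z$, there are $i,j\in J$ and a configuration $\tilde{\mathcal Z}$ such that $(T_i,S_j)(\tilde{\mathcal Z})\subset\mathcal Z\cap\{\|x\|\le2\}$.
\end{prop}

\begin{proof}
We first treat \eqref{transform} without the terms $O(\epsilon_2)$. Put $\chi_1(v)=\chi(v,0,0)$, $t=\ell_0/\ell$ and $x_*=(t\,\id,0,0)$.

\smallskip

\emph{Choice of $i$ and $j$.} Take $\theta_*$ of modulus 1 with $\Phi(x_*)/\theta_*\in[0,2]$. By Proposition \ref{mu}, we can choose $j$ with
\[\xi_jH(1)=c_0+\ell t+O(1/L)=c_0+\ell(t+o(1)).\]
The holomorphic function $\xi\mapsto\chi_1(v_{\xi,\theta_*})$ differs from $c_0+\ell\theta_*\xi$ by at most $(10^{-2}+o(1))|\ell|$. By Rouch\'e's theorem, it takes the value $\xi_jH(1)$ at a point $\xi_*$ with $|\theta_*\xi_*-t|\le0.02$. Choose $i$ so that $(\xi,\theta)=(\xi_i,\mu^i)$ is $O(L^{-0.2})$-close to $(\xi_*,\theta_*)$. Since $\chi_1-c_0=O(\ell_0)$, the Cauchy estimates give
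\begin{equation}\label{hit}
\chi_1(v_{\xi,\theta})=\xi_jH(1)+O(L^{-1.1})=\xi_jH(1)+o(\iota).
\end{equation}
Note also that $\|x^+-x_*\|\le0.03$. We define $\tilde{\mathcal Z}$ by solving $a^+=\Phi(x^+)$, $c^+=\chi(x^+)$ in the form $a=\tilde\Phi(x)$, $c=\tilde\chi(x)$.

\smallskip

\emph{The equation for $c$.} It reads $\xi_jH(c)=\chi(v^+,0,e^+)$. By \eqref{slope} and \eqref{hit}, the right-hand side is $\xi_jH(1)+o(\iota)$, provided that $\epsilon_1\le1/L$. As $H'=\iota(1+o(1))$, there is a unique solution $\tilde\chi=1+o(1)$. We have $\partial_ee^+=\xi_jH'(c)C_c$, so differentiating the equation gives
\[\|\partial_e\tilde\chi\|\le\frac{|\mu|\epsilon_1}{1-O(\epsilon_1)}\le\frac{1+|\mu|}2\,\epsilon_1\]
for $\epsilon_1$ small. In particular the variable $e$ changes $\tilde\chi$ only by $o(\ell_0)$. Using \eqref{slope} again, we find
\[\tilde\chi(x)=\tilde\chi(0)+\tilde\ell\,\big(v'(0)+o(1)\big),\qquad\tilde\ell=\frac{\theta\xi}{\xi_j}\,D\chi_1(v_{\xi,\theta})\cdot\id .\]
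By the Cauchy estimates, $|D\chi_1(v_{\xi,\theta})\cdot\id-\ell|\le0.005|\ell|$. Moreover $\xi_j=c_0+o(1)$ and $|\theta\xi/t-1|\le0.023$. Hence $|\tilde\ell/\ell_0-1|\le0.05$.

\smallskip

\emph{The equation for $a$.} Since $A\to\infty$, it gives $\tilde\Phi=\Phi(x^+)/\theta-1+o(1)$. The function $\Phi$ is 1-Lipschitz on $\B(2)$, and $\Phi(x_*)/\theta_*\in[0,2]$. So $|\tilde\Phi|\le1.1$.

\smallskip

Thus $(\tilde\Phi,\tilde\chi)$ satisfies Definition \ref{adm} with margins independent of $\mathcal Z$. The system is triangular in $(a,c)$, and its solution is nondegenerate on $\B(5)$, uniformly in $\mathcal Z$. As $J$ is finite, the conclusion survives when we restore the terms $O(\epsilon_2)$, and then when we replace $f_0$ by a nearby map.
\end{proof}

\begin{corollary}\label{leaves}
If $g\in\mathcal F$ is an automorphism, every configuration contains a pair formed by an unstable leaf and a stable leaf of $\Lambda_g$.
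\end{corollary}

\begin{proof}
By induction, there are sequences $(i_m)$ and $(j_m)$ such that, for every $m$, the closed set $\mathcal Z\cap\{\|x\|\le2\}$ contains a pair $(T_{i_1}\cdots T_{i_m}u_m,\,S_{j_1}\cdots S_{j_m}k_m)$. These pairs converge to a pair of leaves.
\end{proof}

\section{Initial cubic tangency}

We now find a configuration made of cubic tangencies. The number $L$ is fixed. We rename $\lambda_0$ the multiplier chosen above, and let $(\lambda,\sigma)$ vary near $(\lambda_0,0)$. The chart, the box and $\mathcal F$ do not vary.

\subsection{A quadratic tangency}

Let $\gamma_0,\dots,\gamma_l=0$ be the critical orbit of $p=p_{\lambda_0}$, with $l$ minimal. Since $p$ has no finite exceptional point, $\varphi$ is onto. Choose $\zeta_1$ with $\varphi(\lambda_0^{-l}\zeta_1)=\gamma_0$. As $\gamma_0$ is not periodic, $\zeta_1$ is a double zero of $\varphi$. In Proposition \ref{mu} we choose $\mu$ so that
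\begin{equation}\label{generic}
\vartheta'(\zeta_1)\neq0,\qquad\sum_{i<l}\mu^i\gamma_i\,(p^{l-1-i})'(\gamma_{i+1})\ne0 .
\end{equation}
This is possible because, before rescaling, both expressions are nonzero power series in $\mu$. We take $R'$ large compared with $w_0=\vartheta(\zeta_1)$.

Let $F$ be the map of $\C^2$ given by the first two coordinates of \eqref{family} with $\beta=0$. In this section we subtract from $w$ the graph of the local unstable manifold of $0$. This change tends to the identity as $(\lambda,\sigma)\to(\lambda_0,0)$, and it puts $F$ in the form
\[F(\zeta,w)=\big(\zeta P_1(\zeta,w),\,wP_2(\zeta,w)\big),\qquad P_1(0,0)=\lambda,\quad P_2(0,w)=\mu .\]
The map $F$ is a branch on $\D(R)\times\D(R'/2)$, where $|P_1|>1>|P_2|$ uniformly. Write $F^N(X_N(s,w),w)=(s,Y_N(s,w))$. At time $i$, the coordinates of this orbit are exponentially small in $N-i$ and in $i$ respectively. Multiplying the values of $P_1$ and $P_2$ along the orbit gives, as $N\to\infty$,
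\begin{equation}\label{cross}
X_N=\lambda^{-N}\big(\pi(s)\Pi_1(w)+o(1)\big),\qquad Y_N=\mu^Nw\big(\Pi_2(s)+o(1)\big),
\end{equation}
uniformly in the parameters. The functions $\Pi_1,\Pi_2$ do not vanish, and $\pi$ is the linearizing coordinate of $\{w=0\}$, which is close to the identity. If the graph of $k$ meets $\{w=y=0\}$ at $\zeta=s$, we put $\pi(k)=\pi(s)$. Then $\pi(k)\to c$ as $(\lambda,\sigma)\to(\lambda_0,0)$.

\medskip

Fix a large integer $m$, let $\zeta_*=\lambda_0^{-m}\zeta_1$, and let $G=(Z,W)$ be the map $F^m$ near $(\zeta_*,0)$. For $\sigma=0$, the function $Z$ does not depend on $w$. At the parameter $(\lambda_0,0)$ it has a double zero at $\zeta_*$, and
\[W=\mu^mw+\vartheta(\lambda_0^m\zeta)-\vartheta(Z).\]
Differentiating \eqref{family} along the orbit shows that $\partial_\sigma\partial_wZ(\zeta_*,0)$ is a nonzero multiple of the sum in \eqref{generic}: the terms preceding the passage through $\gamma_0$ vanish. By the Morse lemma with parameters, there are local coordinates $(t,W)$ in which
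\[Z=t^2+E(W),\qquad E'(W)=\sigma(M+o(1)),\quad M\ne0,\]
as $(W,\lambda,\sigma)\to(w_0,\lambda_0,0)$. For $\sigma=0$, $E$ is a nonconstant function of $\lambda$ which vanishes at $\lambda_0$.

Consider graphs $u$ with $x\in\B(5)$ whose height $\hat a=(\Theta+Aa+\iota v)(\zeta_*)$ is small. The image of such a graph by $G$ is a curve $\zeta=U(w)$. The function $U$ has one critical point $w_u$ near $w_0$, which is nondegenerate. If $S_u$ is the slope $dW/dt$ of the graph at this point, then $2t+E'(w_u)S_u=0$ there. So the critical value of $U$ is
\begin{equation}\label{critval}
\alpha_u=E(w_u)+\tfrac14E'(w_u)^2S_u^2 .
\end{equation}
At the parameter $(\lambda_0,0)$, the formula for $W$ gives
\[w_u=w_0+\mu^m\hat a,\qquad S_u=S_1\big(1+\kappa v'(\zeta_*)\big),\qquad\kappa=\frac{\mu^m\iota}{\lambda_0^m\vartheta'(\zeta_1)+\mu^m\Theta'(\zeta_*)},\]
with a constant $S_1\ne0$. By \eqref{generic}, $\kappa$ is as small as we like for $m$ large.

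By Hurwitz's theorem, for each small $\sigma\ne0$ there is $\lambda_1$ for which the image of $\{w=0\}$ has critical value $0$, and $\lambda_1\to\lambda_0$ as $\sigma\to0$. This is a quadratic homoclinic tangency, at a point $(s_1,0)$, and it does not persist when $\lambda$ moves. For $\lambda=\lambda_1$, formula \eqref{critval} applied to $\{w=0\}$ shows that $E$ has a zero $w_*=w_0+o(1)$. Given a number $c_0=1+O(1/L)$, put
\[\nu=\frac{2S_1^2\kappa}{\ell_0},\qquad w(k)=w_*-\frac{\sigma M}4\Big(S_1^2-\nu+\frac{\nu\,\pi(k)}{c_0}\Big).\]

\begin{lemma}\label{limit}
For $m$ large, $\sigma\ne0$ small and $\lambda=\lambda_1$, the equations
\begin{equation}\label{limiteq}
\alpha_u=0,\qquad w_u=w(k)
\end{equation}
have a nondegenerate solution $(a,c)$ over $\B(5)$. It satisfies Definition \ref{adm} with a margin.
\end{lemma}

\begin{proof}
Substitute $w(k)$ for $w_u$ in \eqref{critval}, and divide by $\sigma^2M^2/4$. As $\sigma\to0$, the system converges uniformly to
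\[S_1^2\big(1+\kappa v'(\zeta_*)\big)^2=S_1^2-\nu+\nu c/c_0,\qquad\mu^m\hat a=0 .\]
The solution of this system is nondegenerate, and is given by
\[a=-\frac{(\Theta+\iota v)(\zeta_*)}A,\qquad c=c_0+c_0\ell_0\Big(v'(\zeta_*)+\frac\kappa2v'(\zeta_*)^2\Big).\]
It does not depend on $e$. Since $\zeta_*$ and $\kappa$ tend to $0$ as $m\to\infty$, the other inequalities of Definition \ref{adm} also hold with a margin.
\end{proof}

\subsection{Passing twice near the tangency}

\begin{prop}\label{seed}
There is an automorphism $f\in\mathcal F$ of the form \eqref{family} and an integer $N_0$ with the following property. For every automorphism $g$ near $f$, there is a configuration $\mathcal Z_g$ such that, for all $(u,k)\in\mathcal Z_g$, the image by $g^{N_0}$ of the graph of $u$ meets the graph of $k$ with multiplicity 3 at some point.
\end{prop}

\begin{proof}
Fix $m$ and $\sigma$ as in Lemma \ref{limit}. We pull back the graph of $k$ by $F^b$, by $G$ and by $F^N$, and compare the result with the curve $\zeta=U(w)$. In this proof $o(1)$ refers to $N\to\infty$, and is uniform in $(u,k)$.

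\smallskip

\emph{Step 1: choice of $\lambda$ and $b$.} By \eqref{cross}, the pullback of $k$ by $F^b$ is the graph $\zeta=\lambda^{-b}(\pi(k)\Pi_1(w)+o(1))$ when $b\to\infty$. Since $\sigma\ne0$, we have $\partial_wZ\ne0$ at $(s_1,0)$. So for $\lambda$ near $\lambda_1$, the next pullback by $G$ is a graph $w=K(s)$ near this point. The function $K$ has a nondegenerate critical point $s_k$, with critical value
\[K(s_k)=e_0(\lambda)+\lambda^{-b}\big(C\pi(k)+o(1)\big),\qquad C\ne0 .\]
The function $e_0$ is not constant and vanishes at $\lambda_1$. So we can choose $\lambda=\lambda(N)\to\lambda_1$ with
\[e_0(\lambda)=\mu^N\Pi_2(s_1)\big(w_*-\sigma M(S_1^2-\nu)/4\big).\]
The lattice of Proposition \ref{lambda} remains $O(1/L)$-dense for $\lambda$ near $\lambda_0$. So we can choose $b=b(N)\to\infty$ such that, along a subsequence,
\[\frac{C\lambda^{-b}}{\mu^N\Pi_2(s_1)}\longrightarrow-\frac{\sigma M\nu}{4c_0},\qquad c_0=1+O(1/L).\]
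With these choices, $K(s_k)=\mu^N\Pi_2(s_1)(w(k)+o(1))$.

\smallskip

\emph{Step 2: the stable curve.} The pullback by $F^N$ is given by $Y_N(s,w)=K(s)$. Put $s=s_k+\mu^{N/2}\tau$, with $\tau$ in a fixed small disk. By \eqref{cross}, this equation has the solution
\[w=W_N(\tau)=w(k)+C'\tau^2+o(1),\qquad C'\ne0 .\]
So the pullback is the curve $\tau\mapsto(X_N(s,W_N),W_N)$. Its intersections with $\zeta=U(w)$ are the zeros of
\[\Delta(\tau)=U(W_N)-X_N(s,W_N)=\tilde U(W_N(\tau))-\delta\rho(\tau),\]
where $\tilde U=U-X_N(s_k,\cdot)$ and $\delta=\lambda^{-N}\mu^{N/2}$. By \eqref{cross}, $\rho(\tau)=\tau\pi'(s_1)\Pi_1(W_N)+o(1)$.

\smallskip

\emph{Step 3: a triple zero.} Write $\tilde U=\tilde\alpha+\varpi^2$, where $\varpi$ is a local coordinate vanishing at the critical point of $\tilde U$. Then write $\varpi\circ W_N=\tilde\beta+t^2$, where $t$ is a local coordinate vanishing at the critical point of $W_N$. Thus
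\[\Delta=\tilde\alpha+(\tilde\beta+t^2)^2-\delta\rho,\qquad\rho=\rho_0+\rho_1t+O(t^2),\]
with $\rho_1$ bounded away from $0$ and $\infty$. Moreover $\tilde\alpha\to\alpha_u$, and $\tilde\beta$ converges to $w(k)-w_u$ times a nonvanishing factor.

Set $t=\delta^{1/3}T$, $\tilde\alpha=\delta\rho_0+\delta^{4/3}A_1$ and $\tilde\beta=\delta^{2/3}A_2$. Then
\[\delta^{-4/3}\Delta=A_1+(A_2+T^2)^2-\rho_1T+o(1).\]
The limit polynomial has a zero of order exactly 3 when $8T^3=-\rho_1$, $A_2=-3T^2$ and $A_1=-12T^4$. There, the map sending $(T,A_1,A_2)$ to the values of the polynomial and of its first two derivatives has Jacobian $\pm96T^2\ne0$. So $\Delta$ has a zero of order exactly 3 when $\tilde\alpha$ and $\tilde\beta$ equal certain holomorphic functions of $(u,k)$, which are $o(1)$.

These two equations converge to a system equivalent to \eqref{limiteq}. We fix $N$ large and apply Lemma \ref{limit}. The equations $\Delta=\Delta'=\Delta''=0$ then have a nondegenerate solution $(\tau,a,c)$ over $\B(5)$, along which $\Delta'''$ is bounded away from $0$. Its components $(a,c)$ satisfy Definition \ref{adm} with a margin.

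\smallskip

\emph{Step 4: perturbation.} The map $(F,0)$ lies in the interior of $\mathcal F$ if $\sigma$ is small and $N$ is large. Let $g$ be an automorphism near it. The image of the graph of $u$ by $g^m$ is locally a curve $\{\zeta=U_g(w),\ y=V_g(w)\}$.

The maps $F^b$, $G$ and $F^N$ are local biholomorphisms at the points used above. So the pullback of the graph of $k$ by $g^{N+m+b}$ cuts the surface $\{y=V_g(w)\}$ transversally, along a curve close to that of Step 2. We parametrize it by the same $\tau$, using the $\zeta$-coordinate of $g^N$. The restriction $\Delta_g$ of $U_g(w)-\zeta$ to this curve is holomorphic in $(\tau,u,k)$ and uniformly close to $\Delta$. Its order of vanishing is the intersection multiplicity. By nondegeneracy, the equations $\Delta_g=\Delta_g'=\Delta_g''=0$ define the required configuration, with $N_0=N+2m+b$. It remains to take for $f$ the map \eqref{family} with $\beta\ne0$ small.
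\end{proof}

\section{Construction of a blender of jets}

This section uses only Subsection \ref{branches}, and its notation is independent of the previous ones. Let $c$ and $P$ be as in the Main Theorem, and put $d=2c$.

\subsection{Prescribing the central dynamics}

Write $X=(x_1,\dots,x_d)=(u,s)\in\C^c\times\C^c$. Let $Q=10^{d+1}$, let $M$ be the diagonal matrix with entries $\exp(2\pi i10^l/Q)$ for $1\le l\le d$, and let $V_*(X)=(x_2,\dots,x_d,1)$. For $z\in\C$ and $y\in\C^{n-d-1}$, define $f(z,y,X)=(z',y',X')$ by
\begin{equation}\label{family4}
\begin{gathered}
z'=\beta^{-1}z(z-1-\rho x_1)+\beta y_1,\qquad y'=\beta(z,y_2,y_3,\dots),\\
X'=M\big(X+tzV_*(X)\big).
\end{gathered}
\end{equation}
For fixed $z$, the map $X\mapsto X+tzV_*(X)$ is affine and unipotent. So $f$ is a polynomial automorphism of degree 2. When $\beta$ is small, bounded orbits stay near the hyperplanes $z=0$ and $z=1+\rho x_1$. On them, $X$ is transformed by
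\[A_0=M\qquad\text{and}\qquad A_1=M\circ(\id+tV),\quad V=(1+\rho x_1)V_* .\]

\begin{lemma}\label{words}
Consider finitely many maps of $\C^d$, each a composition of elements of $\mathrm{SL}_d(\C)$ and of polynomial shears $(u,s)\mapsto(u,s+\theta(u))$. Let $K$ be compact and $\epsilon>0$. There are $\rho$ and $t$ such that each of these maps is $\epsilon$-close on $K$ to a word in $A_0,A_1$. The word can be chosen to start with $A_0$, and so that all its partial compositions send $K$ into $\{|\rho x_1|<1/2\}$.
\end{lemma}

\begin{proof}
The given maps are compositions of flows of fields in $\mathfrak{sl}_d$ and of fields $\theta(u)\partial_s$. Take $\rho\neq0$ purely imaginary, and so small that the corresponding trajectories of $K$ stay in the open ball of radius $1/(2|\rho|)$. Since $M^Q=\id$, the maps $\id+tV_j$, where $V_j=M^{-j}V\circ M^j$, are words.

The monomials of $V$ are $\partial_d$, $x_1\partial_d$, and $x_{i+1}\partial_i$, $x_1x_{i+1}\partial_i$ for $i<d$. They are eigenvectors for conjugation by $M$, with distinct nonreal eigenvalues. Hence $\sum_{j<Q}V_j=0$, so every real combination of the $V_j$ is a positive combination. By Euler's method, its flow is approximated by words as $t\to0$. By the product formulas for sums and brackets, the same holds for every field in the real Lie algebra $\mathfrak g$ generated by the $V_j$. In these approximations the partial compositions stay close to the trajectories, up to powers of the unitary matrix $M$. We may prefix each word with $A_0^Q$. So it suffices to show that $\mathfrak g$ contains the fields above.

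If $d>2$, no two of the eigenvalues are conjugate. Fourier inversion in $j$ then shows that $\mathfrak g$ contains all complex multiples of each monomial. If $d=2$, it gives the fields $ax_2\partial_1+\bar a\rho x_1\partial_2$ and $a\partial_2+\bar a\rho x_1x_2\partial_1$ for $a\in\C$. The bracket of the first ones for $a=1$ and $a=i$ is a nonzero real multiple of $x_1\partial_1-x_2\partial_2$. Its adjoint action separates the monomials, and we reach the same conclusion.

So $\mathfrak g$ is a complex Lie algebra containing $\mathfrak{sl}_d$, and it is invariant under $\mathrm{SL}_d(\C)$. It contains the constant fields and $[x_2\partial_1,x_1x_2\partial_1]=x_2^2\partial_1$. If it contains $x_2^k\partial_1$, it contains the nonzero field $[x_1^2\partial_2,x_2^k\partial_1]$. Divergence-free homogeneous fields of degree $k+1$ in two variables form an irreducible $\mathrm{SL}_2$-module, so $\mathfrak g$ contains $x_2^{k+1}\partial_1$. Finally, powers of linear forms span the polynomials in $u$, so $\mathfrak g$ contains every field $\theta(u)\partial_s$.
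\end{proof}

Words are realized by $f$ in the following way. An orbit segment $(z_j,y^j,X_j)_{0\le j\le N}$ satisfies
\[z_j(z_j-1-\rho x_{1,j})=\beta(z_{j+1}-\beta y^j_1),\qquad 0\le j<N .\]
Regard $(z_N,y^0,X_0)$ as given, with $z_N,y^0$ bounded and $X_0\in K$. For $\beta=0$, a word of length $N$ as in Lemma \ref{words} selects one root of each equation. The Jacobian in $(z_0,\dots,z_{N-1})$ is triangular, with diagonal entries $\pm(1+\rho x_{1,j})\ne0$. So for small $\beta$ there is a holomorphic solution, and as $\beta\to0$,
\begin{equation}\label{anti}
z_0\to0,\qquad y^N\to0,\qquad X_N\to\text{the image of $X_0$ by the word}.
\end{equation}
For fixed $\beta\ne0$, this solution persists when $f$ is perturbed.

\subsection{Blender property}

Let $\mathfrak m$ be the maximal ideal of $\C\{u\}$, and fix $k\ge1$ with $\mathfrak m^k\subset(P)$. By Nakayama's lemma, every germ with the same $k$-jet as $P$ generates the ideal $(P)$.

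Let $D^u$ be the unit polydisk in $(z,u)$, and $D^s$ the polydisk of radius 5 in $(y,s)$. We measure a graph $U:D^u\to D^s$ by the sum of the norms of its Taylor coefficients. Write $U=\mathsf p+\mathsf q$, where $\mathsf p$ is the $k$-jet at $0$ of the $s$-component of $U(0,\cdot)$. The jets $\mathsf p$ form a finite-dimensional space $\mathcal P$. We may assume that $P\in\mathcal P$ and $\|P\|\le1/2$.

Choose a finite $2^{-k-3}$-dense subset $\mathcal D\ni0$ of the closed unit ball of $\mathcal P$. We apply Lemma \ref{words}, on a large ball $K$, to the maps
\[\Phi_\theta(u,s)=\big(2u,\ s/2+\theta(2u)\big)\quad(\theta\in\mathcal D),\qquad\Sigma(u,s)=(s,-u).\]
We then take $\beta$ small and $g$ near $f$. By \eqref{anti}, $g$ has for each $\theta\in\mathcal D$ a branch as close as we like to
\[(z',u',y,s)\longmapsto\big((0,u'/2),\ (0,s/2+\theta(u'))\big).\]
These branches define a transitive hyperbolic set $\Lambda_g$.

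\begin{prop}\label{dim4}
If $\epsilon$ and then $\beta$ are small, the laminations of $\Lambda_g$ have an intersection of type $\C\{u\}/(P)$ for every automorphism $g$ near $f$.
\end{prop}

\begin{proof}
On $\{\|\mathsf p\|,\|\mathsf q\|<2\}$, the graph transform $T_\theta$ is as close as we like to the affine map
\[(\mathsf p,\mathsf q)\mapsto(\mathsf A\mathsf p+\theta,\ \mathsf B\mathsf q),\qquad\|\mathsf A^{-1}\|=2^{k+1},\quad\|\mathsf B\|=2^{-k-2}.\]
Indeed the limit transform multiplies a monomial $u^\gamma$ in the $s$-component by $2^{-|\gamma|-1}$, and kills the other monomials.

Consider the sets $\mathcal Z=\{\mathsf p=\chi(\mathsf q),\ \|\mathsf q\|<1\}$, where $\chi$ is holomorphic, $\|\chi\|\le1$ and $\|D\chi\|\le1/4$. Given $\mathcal Z$, choose $\theta\in\mathcal D$ within $2^{-k-3}$ of $\chi(0)$. The preimage of $\mathcal Z$ by the affine map is the graph of $\tilde\chi=\mathsf A^{-1}(\chi\circ\mathsf B-\theta)$. On the unit ball, $\|\tilde\chi\|\le3/8$ and $\|D\tilde\chi\|\le1/8$. This solution is nondegenerate on the ball of radius 2, uniformly in $\chi$. So $T_\theta$ sends some set of the same kind into $\mathcal Z\cap\{\|\mathsf q\|\le1/2\}$. As in Corollary \ref{leaves}, every $\mathcal Z$ contains an unstable leaf of $\Lambda_g$.

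The stable leaf of the fixed point of the branch $\theta=0$ is a graph $(z,u)=(S_z,S_u)(y,s)$, close to $0$. Send the graph of $U$ along the word which approximates $\Sigma$. By \eqref{anti}, its image is parametrized by the initial coordinate $u$ and the final coordinate $z'$. On this image, $(y',s')$ is close to $(0,-u)$, and $u'$ is close to the $s$-component of $U(0,u)$. The equation $z'=S_z(y',s')$ determines $z'$ as a function of $u$. So the intersection with the stable leaf is defined, for $u$ near $0$, by the $c$ functions
\[\Delta(u)=u'-S_u(y',s').\]
The $k$-jet of $\Delta$ at $0$ is holomorphic in $U$ and uniformly close to $\mathsf p$. Hence the condition that this jet be equal to $P$ defines a set $\mathcal Z$ as above. It contains an unstable leaf, and for this leaf $(\Delta)=(P)$.
\end{proof}

\section{Bound on the multiplicity}

In this section $n\ge2$, and $\Lambda$ is a hyperbolic set of $g\in\Aut(\C^n)$ with $\dim E^u=1$. We write $a_j=g^j(a)$. Using an adapted metric, we attach to each $a\in\Lambda$ a small box $B_a\simeq\D(1)\times\B$, in affine coordinates along $E^u_a\oplus E^s_a$. Here $\B$ is the unit ball of $\C^{n-1}$. If $(g_t)$ is a holomorphic family with $g_0=g$, the local leaves of the continuation of $a$ are graphs $U_{a,t}$ and $S_{a,t}$ in $B_a$, of small slope and holomorphic in $t$.

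\subsection{An unfolding result}

Fix $N\ge1$. For graphs $U$ in $B_a$ and $S$ in $B_b$, put
\[\Delta(\zeta)=x-S(y),\qquad\text{where }(x,y)=g_t^N(\zeta,U(\zeta))\in B_b,\]
and let $\mathcal J(t,\zeta,U,S)=(\Delta,\Delta',\dots,\Delta^{(n)})(\zeta)\in\C^{n+1}$. Intersections of multiplicity larger than $n$ are the zeros of $\mathcal J$.

\begin{lemma}\label{unfold}
If $\mathcal J(0,\zeta_0,U_{a,0},S_{b,0})=0$, there is a holomorphic family of automorphisms $(g_t)$ for which $t\mapsto\mathcal J(t,\zeta_0,U_{a,t},S_{b,t})$ is a submersion at $0$.
\end{lemma}

\begin{proof}
Every polynomial vector field $Y$ is a finite sum of complete ones \cite{AL}. So there is a family with $\partial_tg_t=Y\circ g$ at $t=0$. We show that the linear map $Y\mapsto\partial_t\mathcal J$ is onto.

Let $x_0$ be the point of tangency and $x_j=g^j(x_0)$. These points are bounded. They are distinct, for otherwise $x_0$ would belong to $\Lambda$, where the leaves are transverse. Differentiate the graph transforms in $t$. This expresses $\partial_tU_{a,t}$ as a series in the values of $Y$ along the backward orbit of the point of the leaf, and $\partial_tS_{b,t}$ as a series along the forward orbit. The coefficients are holomorphic along the leaves and decay exponentially. By the Cauchy estimates,
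\[\partial_t\mathcal J=\sum_{j\in\Z}\mathcal L_j(Y),\]
where $\mathcal L_j$ is a linear function of the $n$-jet of $Y$ at $x_j$, of norm exponentially small in $|j|$. The term $\mathcal L_0(Y)$ is the $n$-jet of $d(x-S(y))\cdot Y$ along the unstable curve. So $\mathcal L_0$ is onto.

Suppose that a nonzero linear form on $\C^{n+1}$ vanishes on all the $\partial_t\mathcal J$. Take $Y=(F\circ\ell)\,e$, where $F$ is a polynomial in one variable, $\ell$ a linear form and $e$ a constant vector. Such fields span all polynomial fields. So for a suitable $e$ and a generic $\ell$, the points $z_j=\ell(x_j)$ are distinct and we obtain a relation
\[\sum_{j\in\Z}\ \sum_{k=0}^nc_{jk}F^{(k)}(z_j)=0\qquad\text{for all }F,\]
with exponentially small coefficients and with some $c_{0k}\ne0$. By approximation, it holds for $F=1/(z-\cdot)$ when $|z|$ is large. This contradicts Lemma \ref{beurling}.
\end{proof}

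\subsection{Covering the laminations}

\begin{lemma}\label{cover}
There is $d<2$ with the following property. Let $\eta>0$, and take the boxes and $|t|$ small enough. Then for every small $\epsilon>0$ and all small enough $\delta>0$, there are finite families $\mathcal A$, $\mathcal B$ of at most $\delta^{-d-\eta}$ points of $\Lambda$ such that:
\begin{enumerate}
\item every $b'\in\Lambda$ is $\epsilon$-close to some $b\in\mathcal B$ with $\|S_{b',t}-S_{b,t}\|\le\delta^{1-\eta}$;
\item each $a\in\mathcal A$ carries graphs $U^y_{a,t}$, holomorphic in $t$ and $y\in\B$, and uniformly close to $U_{a,t}$ as $\delta\to0$; every $a'\in\Lambda$ is $\epsilon$-close to some $a\in\mathcal A$ with $\|U_{a',t}-U^y_{a,t}\|\le\delta^{1-\eta}$ for some $y\in\frac12\B$;
\item there are numbers $\omega_a$ with $\sum_{\mathcal A}\omega_a^2\le\delta^{-\eta}$ such that, for all points $\zeta_i$ and unit covectors $\ell_i$,
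\[\big|\det\big(\ell_i\,\partial_yU^y_{a,t}(\zeta_i)\big)_{1\le i\le n-1}\big|\le\omega_a .\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_m(a)=\|Dg^{-m}|E^u_a\|$ and $J_m(a)=|\det Dg^m|E^s_{a_{-m}}|$. By Ruelle's inequality for $g$ and $g^{-1}$, the potentials $2\log\delta_1$ and $2\log J_1$ have nonpositive pressure on $\Lambda$.

The first pressure is negative. Otherwise, by expansiveness, some invariant measure on $\Lambda$ would satisfy Pesin's entropy formula. By \cite{LY}, its conditional measures on unstable leaves would have positive densities. Then $\Lambda$ would contain an unstable disk. The iterates of this disk would be bounded and expanded, contradicting the Cauchy estimates.

So $d\log\delta_1$ has negative pressure for some $d<2$. Let $\eta'$ be much smaller than $\eta$, and let $\mathcal E_m$ be a maximal $(m,\epsilon)$-separated set for $g^{-1}$. Then
\begin{equation}\label{pressure}
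\sum_{\mathcal E_m}\delta_m^d=O(1),\qquad\sum_{\mathcal E_m}J_m^2=O(e^{\eta'm}).
\end{equation}
Take the boxes and $|t|$ so small that, in each box, the expansion along graphs and the Jacobian transverse to them are within a factor $e^{\eta'}$ of their values at the center.

Given $a'$, let $m=O(|\log\delta|)$ be the first time with $\delta_m(a')\le\delta$. Let $a\in\mathcal E_m$ follow the backward orbit of $a'$ up to this time. The pairs $(a,m)$ so obtained form $\mathcal A$. We have $\delta_m(a)=\delta^{1+O(\eta')}$, so \eqref{pressure} bounds their number. Forward orbits give $\mathcal B$ in the same way. Item (1) holds because stable graphs are contracted by the inverse of the expansion.

Let $U^y_{a,t}$ be the $m$-th graph transform of the constant graph $y$ in $B_{a_{-m}}$. The $m$-th preimage of $U_{a',t}$ has diameter at most $\delta^{1-O(\eta')}$. So it lies within this distance of a constant graph, and this distance does not increase under iteration. This gives (2).

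For (3), write $\partial_yU^y_{a,t}(\zeta)=A_1(\zeta)\cdots A_m(\zeta)$. Here $A_j(\zeta)$ is the map induced by $Dg_t$ between the normal spaces to the successive graphs, at the $j$-th preimage of the point over $\zeta$. We have $\|A_j\|\le1$ and $\|A_j(\zeta)-A_j(\zeta')\|=O(e^{\eta'j}\delta_j(a))$. Let $\Omega_j$ be the determinant of the covectors $\ell_iA_1(\zeta_i)\cdots A_j(\zeta_i)$. Replacing each $A_j(\zeta_i)$ by $A_j(\zeta_1)$ gives
\[|\Omega_j|\le|\Omega_{j-1}|\,|\det A_j(\zeta_1)|+O(e^{\eta'j}\delta_j(a)).\]
So we may take $\omega_a=Ce^{\eta'm}\sum_{j=0}^m\delta_j(a)J_{m-j}(a_{-j})$. Cutting orbits at time $j$ injects $\mathcal E_m$ into the product of maximal $(j,\epsilon/3)$- and $(m-j,\epsilon/3)$-separated sets. By \eqref{pressure} for these sets, $\sum_{\mathcal E_m}\delta_j(a)^2J_{m-j}(a_{-j})^2\le Ce^{O(\eta')m}$. Summing over $j\le m=O(|\log\delta|)$ gives (3).
\end{proof}

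\subsection{A volume estimate}

We need the following remark. Let $G$ be holomorphic from a fixed product of balls in $\C^{K}$ to $\C^k$, with $K\ge k$, and suppose that the $k\times k$ minors of $DG$ are bounded by $\omega$. Then the image of the half-size product has volume $O(\omega^2)$. Indeed, by Lelong's inequality, each fiber of $G$ which meets the smaller product has $2(K-k)$-dimensional measure bounded below, and the coarea formula concludes.

\begin{prop}\label{upper}
For $g$ in a residual subset of $\Aut(\C^n)$, every intersection between the laminations of a hyperbolic set with $\dim E^u=1$ has multiplicity at most $n$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Every hyperbolic set has neighborhoods $V\Subset V'$, finite unions of closed rational balls, such that the maximal invariant set of $V'$ is hyperbolic. This condition on the map is open. By shadowing, the continuation of this set contains the maximal invariant set of $V$ for all nearby maps. Since $\Aut(\C^n)$ is second countable, it suffices to treat one continuation $g\mapsto\Lambda_g$ over an open set.

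For $N_1\ge1$, consider the maps with an intersection of multiplicity larger than $n$ between the $N_1$-th image of a closed local unstable leaf and the $N_1$-th preimage of a closed local stable leaf. They form a relatively closed set. We must show that a given map $g$ is not interior to it.

Take $d$ from Lemma \ref{cover}, fix $\eta<(2-d)/10$, and choose the boxes accordingly. After moving along orbits, the intersections in question are zeros of $\mathcal J$ for one large $N$, located in the closed half-size boxes. For $g$, the corresponding triples $(a,b,\zeta)$ form a compact set. By composing finitely many families from Lemma \ref{unfold}, we get one family $(g_t)$ for which $\mathcal J$ is a submersion in $t$ at all these triples.

By compactness, it suffices to fix one triple $(a^0,b^0,\zeta_0)$ and to prove that, for almost every small $t$, the map $g_t$ has no zero near it. We choose the charts continuously near $a^0$ and $b^0$. Split $t=(t',t'')$, with $t'\in\C^{n+1}$, so that the derivative in $t'$ is invertible. By Fubini's theorem, we may fix $t''$.

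\smallskip

\emph{Step 2: the estimate.} Apply Lemma \ref{cover}, with $\epsilon$ small. For $a\in\mathcal A$ near $a^0$ and $b\in\mathcal B$ near $b^0$, the equation
\[\mathcal J(t,\zeta,U^y_{a,t},S_{b,t})=C\delta^{1-\eta}v\]
has a unique small solution $t'=G_{a,b}(\zeta,y,v)$. Here $\zeta$ is near $\zeta_0$, $y\in\B$, and $v$ is in the unit ball of $\C^{n+1}$. Since $\mathcal J$ is Lipschitz in $(U,S)$, for $C$ large every bad value of $t'$ is in the image of the half-size domain by some $G_{a,b}$.

The differential of $G_{a,b}$ has one bounded column for $\zeta$. It has $n-1$ bounded columns for $y$, whose exterior product is $O(\omega_a)$ by Lemma \ref{cover}(3) and Cauchy's formula. The columns for $v$ are $O(\delta^{1-\eta})$. A minor of size $n+1$ uses either at least two columns for $v$, or one of them and all the columns for $y$. So it is $O(\delta^{1-\eta}\omega_a+\delta^{2-2\eta})$. By the remark above, the bad values have volume at most a constant times
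\[\sum_{a,b}\big(\delta^{2-2\eta}\omega_a^2+\delta^{4-4\eta}\big)\le\delta^{2-d-4\eta}+\delta^{4-2d-6\eta}.\]
This tends to $0$ with $\delta$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of the Main Theorem and of Corollaries 1 and 2]
Let $f$ be given by Proposition \ref{seed}. For $g$ near $f$, let $\Lambda_g$ be the transitive hyperbolic set defined by the branches indexed by $J$. By Corollary \ref{leaves}, the configuration $\mathcal Z_g$ contains a pair of leaves of $\Lambda_g$. The image of the unstable leaf by $g^{N_0}$ meets the stable leaf with multiplicity 3. This proves (1).

In $\C^3$, a hyperbolic set with a tangency has $\dim E^u=1$ either for $g$ or for $g^{-1}$. Inversion is a homeomorphism of $\Aut(\C^3)$, so (2) follows from Proposition \ref{upper}.

Item (3) is Proposition \ref{dim4}. Multiplicity $m$ is obtained with $c=1$ and $P(u)=u^m$.

Corollary 1 follows from the three items, since residual sets are dense. Corollary 2 follows by intersecting a neighborhood of $f$ with the set of polynomial automorphisms of degree at most $d$.
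\end{proof}

\appendix

\section{Series of rational functions}

The following statement is of a classical type \cite{Beu,Si}. We include a proof, which allows multiple poles.

\begin{lemmaA}\label{beurling}
Let $(z_j)_{j\in\Z}$ be a bounded sequence of distinct points, and let
\[S(z)=\sum_{j\in\Z}\ \sum_{k=1}^{K}\frac{c_{jk}}{(z-z_j)^k},\qquad|c_{jk}|\le C\theta^{|j|},\quad0<\theta<1 .\]
If $S(z)=0$ for $|z|$ large, then $c_{0k}=0$ for every $k$.
\end{lemmaA}

\begin{proof}
Suppose not. Then the partial sums $S_N$ over $|j|\le N$ are nonzero rational functions of degree $O(N)$. Fix $\theta<\theta_1<1$. By the Borel--Cantelli lemma, almost every circle centered at $z_0$ is at distance $\gtrsim(1+|j|)^{-2}$ from $z_j$ for all $j$. On such a circle, $S-S_N=O(\theta_1^N)$.

Let $\gamma=\frac12\log\theta_1$, and let $v_N$ be the truncation of $N^{-1}\log|S_N|$ to the interval $[\gamma,0]$. Almost everywhere, $v_N$ tends to $\gamma$ where $S=0$ and to $0$ where $S\ne0$. On the other hand, $|\nabla v_N(z)|\le N^{-1}\sum|z-p|^{-1}$, where $p$ runs over the zeros and poles of $S_N$ with multiplicity. So $(v_N)$ is bounded in $W^{1,3/2}_{\mathrm{loc}}(\C)$, and its limit belongs to this space. A Sobolev function with two values is constant almost everywhere. Hence $S=0$ almost everywhere.

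Now integrate $(z-z_0)^{k-1}S(z)$ over a typical circle of radius $r<1$ centered at $z_0$. This gives
\[|c_{0k}|\le C'\sum_{0<|z_j-z_0|<r}\theta^{|j|},\]
which tends to $0$ with $r$. So all the $c_{0k}$ vanish, a contradiction.
\end{proof}

\end{document}
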